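\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}

\newcommand{\hil}[1]{{\bf #1-HIL}}

\begin{document}

\title{Routing Four Paths with Congestion Two\\ in Directed Graphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of paths is {\em half-integral} if no vertex lies on three of them.
We prove that it is NP-complete to decide whether four given pairs of vertices
of a directed graph can be joined by a half-integral family of paths.
Bentert et al.\ (SODA 2026) gave a polynomial time algorithm for three pairs,
proved hardness for five, and left the case of four pairs open. Our result
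therefore completes the classification of the problem by the number of pairs.
Hardness persists on digraphs of maximum degree three, and when the congestion
bound is placed on arcs instead of vertices.
\end{abstract}

\section{Introduction}

The {\em disjoint paths problem} is a basic model of routing. We are given a
directed graph and $k$ requests $(s_1,t_1),\ldots,(s_k,t_k)$, and we have to join
every $s_i$ to $t_i$ by a path, so that no two paths meet. The problem is
NP-complete already for $k=2$ \cite{FHW80}. A natural relaxation is to tolerate
{\em congestion} $c$, that is, to let every vertex serve up to $c$ paths.
Solutions with congestion two are called {\em half-integral}.

For example, take the directed triangle $x\to y\to z\to x$. Each of the requests
$(x,z)$, $(y,x)$ and $(z,y)$ has a single path, which visits all three vertices.
Any two of the requests have a half-integral solution but no disjoint one,
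whereas the three together have no half-integral solution.

Congestion two lets paths cross, and so turns a large directed grid into a device
that can connect its inputs to its outputs in any order. Giannopoulou,
Kawarabayashi, Kreutzer and Kwon \cite{GKKK22} used this to design, for every
fixed $k$, a polynomial time algorithm that either finds a half-integral solution
or concludes that there is no disjoint one. They conjectured that the existence of
a half-integral solution can itself be decided in polynomial time; the question
also appears as Problem 9.5.8 in \cite{BG18}.

Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer and Schr\"oder \cite{Ben26}
refuted the conjecture. They proved that routing with congestion $c$ is
NP-complete whenever $k\geq 3c-1$, which for $c=2$ means $k\geq5$. They also gave
a polynomial time algorithm for $c=2$ and $k=3$. This left one case of the
half-integral problem undecided, namely $k=4$. They posed it as an open problem,
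remarking that their algorithmic approach might extend to it, and asked whether
the bound $3c-1$ is best possible.

\paragraph{Contribution}
We prove that the case $k=4$ is NP-complete (Theorem~\ref{thm:main}), even when
the requests have the form $(a,b)$, $(a,b)$, $(h_0,h_1)$, $(h_1,h_0)$. Thus, unless
P $=$ NP, the half-integral problem is polynomial exactly for $k\leq3$. In
particular, the bound $3c-1$ is not best possible for $c=2$.

The reduction in \cite{Ben26} uses three paths to force two further paths to make
the same choice. We have only four paths, so we let each of them cross every
gadget twice, once on its way out and once on its way back. This creates a new
difficulty: if the two strands of one path can reach each other, that path turns
back early and the later gadgets enforce nothing. The core of our proof is a gadget,
the {\em selector}, in which the eight strands are forced into one of two states
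and none of the four paths can turn back.

\paragraph{Related work}
Our reduction builds on \cite{FHW80} and \cite{Ben26}. Its overall plan is due to
Fortune, Hopcroft and Wyllie \cite{FHW80}: switches are stacked in a chain that is
traversed in both directions, they are analysed by induction from one end, and a
path reads their states through a network of variables and clauses. From the
switch of \cite{Ben26} we take two ideas. Three paths on two tracks must fill one
of the tracks; and two paths can cross a half-occupied track if they do so at
different vertices. The selector, and the gates that make its state readable
with only four paths, are new.

For fixed $k$, disjoint paths can be found in polynomial time in undirected
graphs \cite{RS95}, in acyclic digraphs \cite{FHW80}, in planar digraphs
\cite{Sch94} and in digraphs of bounded directed tree-width \cite{JRST01}. The
half-integral problem is moreover tractable in digraphs of high strong
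connectivity. This was shown by Edwards, Muzi and Wollan \cite{EMW17}, and the
bounds were improved in \cite{CCLS23,CLNS26}. None of these results covers four
requests in an arbitrary digraph.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:red} builds a
digraph from a formula and turns satisfying assignments into solutions.
Section~\ref{sec:hard} proves the converse, and with it the main theorem.
Section~\ref{sec:cons} derives the classification and the results on sparse
digraphs. Section~\ref{sec:concl} discusses what our proof leaves open.

\section{Paths, Congestion and Half-Integral Linkages}
\label{sec:prelim}

Digraphs are finite, and $u\to v$ denotes the arc from $u$ to $v$. A {\em walk} is
a sequence of vertices in which each vertex has an arc to the next one. A
{\em path} is a walk with no repeated vertex. A {\em request} is an ordered pair of
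vertices, called its {\em terminals}. As in \cite{Ben26}, different requests may
share terminals; Corollary~\ref{cor:sparse} shows that our result does not depend
on this.

\begin{definition}
A {\em half-integral linkage} for the requests $(s_1,t_1),\ldots,(s_k,t_k)$ is a
list of $k$ paths, the $i$-th going from $s_i$ to $t_i$, such that every vertex
lies on at most two members of the list. We denote by \hil{$k$} the problem of
deciding, given a digraph and $k$ requests, whether such a linkage exists.
\end{definition}

The problem belongs to NP, since the paths themselves are a certificate.

We shall analyse a linkage by {\em tracing} one of its paths $X$, either forwards or
backwards, from a vertex known to lie on it. During a trace, we call a vertex
{\em taken} if it lies on two paths of the linkage other than $X$. We call it
{\em spent} if the same trace has already visited it. The following immediate
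observation will be used throughout, without further reference.

\begin{fact}
A trace never moves to a vertex that is taken or spent. It stops only at a
terminal of the traced path.
\end{fact}

We never assume that a forward and a backward trace of the same path avoid each
other: a vertex is spent only for the trace that visited it.

\section{A Reduction from Satisfiability}
\label{sec:red}

Our instances have four requests. Two of them are equal; their paths $P$ and $Q$
are called the {\em twins}. The other two are opposite to each other; their paths
are $R_0$ and $R_1$. The digraph is a chain of switches, which we picture from left
to right, with all terminals at the left end.

\subsection{The Switch}
\label{sec:switch}

A switch has {\em left boundary} $a,b,h_0,h_1$ and {\em right boundary}
$a',b',h'_0,h'_1$. The twins are meant to go out from $a$ to $a'$ and to come back
from $b'$ to $b$. The other two paths use two {\em lanes}: on lane $i\in\{0,1\}$, the
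path $R_i$ goes out from $h_i$ to $h'_i$, while $R_{1-i}$ comes back from $h'_i$ to
$h_i$. Between the boundaries there are two vertices $e_0,e_1$, one per lane, and
three {\em levels} $\{r^\nu_0,r^\nu_1\}$, for $\nu=0,1,2$. The arcs of the switch are
divided among a selector, two gates and two ports.

\paragraph{The selector}
This part leads from the left boundary to $e_0$, $e_1$ and level $0$. Its inner
vertices are $m$, $u$ and, for $i\in\{0,1\}$, the vertices
$g_i,v_i,w_i,d_i,q_i,f_i,\ell_i,p_i$. Its arcs are given by the following table
(see also Fig.~\ref{fig:side}). Since we trace paths in both directions, every arc
is listed at both of its ends.
\[
\begin{array}{c|l|l}
\text{vertex} & \text{in-neighbours} & \text{out-neighbours}\\ \hline
a & & m,\ u\\
b & q_0,\ q_1 & \\
m & a,\ p_0,\ p_1 & u,\ g_0\\
u & a,\ m & g_0,\ g_1\\
g_0 & m,\ u,\ v_0 & v_0,\ w_0\\
g_1 & u,\ v_1 & v_1,\ w_1\\ \hline
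h_i & v_i & v_i,\ q_i\\
v_i & h_i,\ g_i,\ w_i & h_i,\ g_i,\ f_i\\
w_i & g_i,\ d_i & v_i,\ d_i,\ \ell_i\\
d_i & w_i,\ q_i & w_i,\ e_i\\
q_i & h_i,\ f_i & d_i,\ b\\
f_i & v_i,\ \ell_i & q_i,\ p_i\\
\ell_i & w_i,\ e_i,\ r^0_i & f_i,\ p_i\\
p_i & f_i,\ \ell_i,\ e_i & m,\ r^0_i\\
e_i & d_i & \ell_i,\ p_i\\
r^0_i & p_i & \ell_i
\end{array}
\]

\begin{figure}[t]
\centering
\begin{tikzcd}[column sep=10mm,row sep=8mm]
 & g_i \ar[d,bend left=20] \ar[dr] & & & \\
h_i \ar[r,bend left=15] \ar[d]
 & v_i \ar[l,bend left=15] \ar[u,bend left=20] \ar[d]
 & w_i \ar[l] \ar[r,bend left=15] \ar[d]
 & d_i \ar[l,bend left=15] \ar[r]
 & e_i \ar[dll] \ar[ddll] \\
q_i \ar[d] \ar[urrr]
 & f_i \ar[l] \ar[dr]
 & \ell_i \ar[l] \ar[d]
 & & r^0_i \ar[ll] \\
b & & p_i \ar[urr] & &
\end{tikzcd}
\caption{One side of the selector, without the arcs incident with $m$ and $u$.}
\label{fig:side}
\end{figure}

\paragraph{The gates}
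For $\tau\in\{0,1\}$, gate $\tau$ leads from level $\tau$ to level $\tau+1$, and from
$e_\tau$ to $h'_\tau$. Its inner vertices are
$\alpha_\tau,\beta_\tau,\gamma_\tau,\delta_\tau,z_\tau$. Each of its arcs is incident with
exactly one of the first four, as follows.
\[
\begin{array}{c|l|l}
\text{vertex} & \text{in-neighbours} & \text{out-neighbours}\\ \hline
\alpha_\tau & r^\tau_\tau,\ h'_\tau & r^{\tau+1}_\tau,\ e_\tau\\[2pt]
\beta_\tau & r^{\tau+1}_{1-\tau},\ e_\tau & r^\tau_{1-\tau},\ h'_\tau\\[2pt]
\gamma_\tau & r^{\tau+1}_\tau,\ e_\tau,\ h'_\tau & r^\tau_\tau,\ z_\tau\\[2pt]
\delta_\tau & r^\tau_{1-\tau},\ z_\tau & r^{\tau+1}_{1-\tau},\ e_\tau,\ h'_\tau
\end{array}
\]

\paragraph{The ports}
For $\tau\in\{0,1\}$, port $\tau$ has two new vertices, its {\em entrance} $x_\tau$ and
its {\em exit} $y_\tau$, and the six arcs
\[
r^2_\tau\to x_\tau\to a',\qquad
b'\to y_\tau\to r^2_{1-\tau},\qquad
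x_\tau\to z_\tau\to y_\tau .
\]
A walk {\em crosses} port $\tau$ if it contains $x_\tau z_\tau y_\tau$ as a subwalk.

\subsection{From Formulae to Digraphs}
\label{sec:graph}

Let $\Phi$ be a 3-CNF formula with variables $\xi_1,\ldots,\xi_n$, all of which
occur in it, and clauses $C_1,\ldots,C_\mu$, where $\mu\geq1$. We build the digraph
$G_\Phi$ as follows.
\begin{enumerate}
\item Take one switch for every occurrence of a literal in $\Phi$, and order the
switches arbitrarily. Identify $a',b',h'_0,h'_1$ of each switch with $a,b,h_0,h_1$,
respectively, of the next one.

\item Add vertices $o_0,\ldots,o_{n+\mu}$. At the right boundary of the last
switch, add the arcs
\[
a'\to b',\qquad h'_0\to h'_1,\qquad h'_1\to o_0,\qquad o_{n+\mu}\to h'_0 .
\]

\item For every variable $\xi_\rho$ and each literal
$\lambda\in\{\xi_\rho,\neg\xi_\rho\}$, list the ports $0$ of the switches of all
occurrences of $\lambda$. Add an arc from $o_{\rho-1}$ to the first entrance, from
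each exit to the next entrance, and from the last exit to $o_\rho$. If the list is
empty, add the arc $o_{\rho-1}\to o_\rho$ instead. The {\em route of $\lambda$} is the
path from $o_{\rho-1}$ to $o_\rho$ that uses these arcs and crosses these ports.

\item For every clause $C_\rho$ and every occurrence of a literal in it, add the
arcs $o_{n+\rho-1}\to x_1$ and $y_1\to o_{n+\rho}$, where $x_1$ and $y_1$ belong to
the switch of that occurrence.
\end{enumerate}
Steps 3 and 4 add exactly one arc entering each entrance and exactly one arc
leaving each exit, and no other arc incident with a switch.

The requests lie on the left boundary of the first switch. They are $(a,b)$ for
each twin, $(h_0,h_1)$ for $R_0$, and $(h_1,h_0)$ for $R_1$.

\subsection{From Assignments to Linkages}

Let $i\in\{0,1\}$ and $j=1-i$. The {\em standard routing in state $i$} consists of
eight strands through a switch, an outgoing and a returning one for each of the
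four paths. In the selector they run as follows, where $m$ and $u$ are used as
indicated.
\[
\begin{array}{l|l}
P\text{ out} & a\ (m\text{ if }i=0,\ u\text{ if }i=1)\ g_i\ v_i\ f_i\ p_i\ r^0_i\\
Q\text{ out} & a\ u\ g_i\ w_i\ \ell_i\ p_i\ r^0_i\\
P,Q\text{ back} & r^0_j\ \ell_j\ f_j\ q_j\ b\\
R_i\text{ out} & h_i\ q_i\ d_i\ e_i\\
R_j\text{ back} & e_i\ \ell_i\ f_i\ q_i\ d_i\ w_i\ v_i\ h_i\\
R_j\text{ out} & h_j\ v_j\ g_j\ w_j\ d_j\ e_j\\
R_i\text{ back} & e_j\ p_j\ m\ (u\text{ if }i=0)\ g_j\ v_j\ h_j
\end{array}
\]
In the rest of the switch they run as follows.
\[
\begin{array}{l|l|l|l}
 & \text{gate }i & \text{gate }j & \text{port }i\\ \hline
P,Q\text{ out} & r^i_i\ \alpha_i\ r^{i+1}_i & r^j_i\ \delta_j\ r^{j+1}_i & r^2_i\ x_i\ a'\\[2pt]
P,Q\text{ back} & r^{i+1}_j\ \beta_i\ r^i_j & r^{j+1}_j\ \gamma_j\ r^j_j & b'\ y_i\ r^2_j\\[2pt]
R_i\text{ out} & e_i\ \gamma_i\ z_i\ \delta_i\ h'_i & & \\
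R_j\text{ back} & h'_i\ \gamma_i\ z_i\ \delta_i\ e_i & & \\
R_j\text{ out} & & e_j\ \beta_j\ h'_j & \\
R_i\text{ back} & & h'_j\ \alpha_j\ e_j &
\end{array}
\]
The next fact can be read off the two tables.

\begin{fact}
\label{fact:standard}
In the standard routing in state $i$, every vertex of the switch lies on at most
two strands, and $x_{1-i}$, $z_{1-i}$, $y_{1-i}$ lie on none.
\end{fact}

\begin{proposition}
\label{prop:complete}
If $\Phi$ is satisfiable, then $G_\Phi$ has a half-integral linkage for its four
requests.
\end{proposition}
\begin{proof}
Fix a satisfying assignment. Use the standard routing in state $0$ in the switches
of true literals, and in state $1$ in those of false literals. The strands of
consecutive switches fit together at their common boundary.

It remains to join the outgoing and the returning strand of each path at the
right end. For the twins we use $a'\to b'$, and for $R_0$ we use $h'_0\to h'_1$. The
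walk $R_1$ goes from $h'_1$ to $o_0$ and follows, for every variable, the route of
its false literal. Then, for every clause, it crosses port $1$ of the switch of one
true literal of that clause. Finally, it uses $o_{n+\mu}\to h'_0$.

Port $0$ is crossed only in switches in state $1$, port $1$ only in switches in
state $0$, and no port is crossed twice. By Fact~\ref{fact:standard}, the four walks
together visit every vertex at most twice. Each of them contains a path with the
same ends, and these paths form the required linkage.
\end{proof}

\section{Hardness of Half-Integral Linkage with Four Requests}
\label{sec:hard}

We now prove the converse of Proposition~\ref{prop:complete}, in three steps. In
Section~\ref{sec:selector}, we show that the selector forces the twins to agree on a
state. In Section~\ref{sec:gates}, we show that the gates preserve this state, which
closes one port and lets $R_1$ use the other only by crossing it. In
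Section~\ref{sec:main}, we propagate these properties along the chain and read an
assignment off $R_1$.

Until the end of Section~\ref{sec:gates}, we fix a half-integral linkage
$P,Q,R_0,R_1$ in $G_\Phi$ and one switch. A vertex is {\em $PQ$-full} if it lies on both
twins, and {\em $R$-full} if it lies on $R_0$ and $R_1$. Thus a $PQ$-full vertex is taken
for $R_0$ and $R_1$, and an $R$-full vertex is taken for the twins.

To say that a trace keeps moving along the chain, we single out the
{\em right arcs} among the arcs incident with certain vertices:
\begin{itemize}
\item at $h_i$, they are those of the selector;
\item at $e_i$, those of gate $i$;
\item at $h'_i$, those that do not belong to the switch;
\item at $r^0_i$, $r^1_i$ and $r^2_i$, those of gate $0$, of gate $1$ and of the ports,
respectively.
\end{itemize}
When $h'_i$ is also the vertex $h_i$ of the next switch, the two descriptions agree.

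\begin{definition}
Lane $i$ is {\em aligned} at a vertex $v\in\{h_i,e_i,h'_i\}$ if $R_i$ leaves $v$ by a right
arc and $R_{1-i}$ enters $v$ by a right arc. In particular, $v$ is then $R$-full.

The twins are {\em in state $i$ at level $\nu$} if both leave $r^\nu_i$ by a right arc and
both enter $r^\nu_{1-i}$ by a right arc. In particular, both vertices of the level
are then $PQ$-full.

The left boundary is {\em aligned} if $a$ and $b$ are $PQ$-full and each lane $i$ is
aligned at $h_i$. The same definition, with $a',b',h'_i$, applies to the right boundary.
\end{definition}

\subsection{Forcing a State}
\label{sec:selector}

In $G_\Phi$, all arcs leaving $a$, all arcs entering $b$, and all arcs incident with
inner vertices of the selector belong to the selector. So the first table of
Section~\ref{sec:switch} lists every move available to the traces below.

We first look at how $R_{1-i}$ reaches $h_i$. We call the return to $h_i$
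{\em long} if $R_{1-i}$ contains the subpath
\[
\ell_i\ f_i\ q_i\ d_i\ w_i\ v_i\ h_i ,
\]
and {\em short} if it contains a subpath
\[
m\ [u]\ g_i\ [w_i]\ v_i\ h_i ,
\]
where the vertices in brackets may be absent. Since there is no arc $m\to g_1$, a
short return to $h_1$ always contains $u$.

\begin{lemma}
\label{lem:returns}
If the left boundary is aligned, then each of the two returns is long or short,
and at least one of them is long.
\end{lemma}
\begin{proof}
Trace $R_{1-i}$ backwards from $h_i$. The trace moves to $v_i$ and, as $h_i$ is spent,
goes on to $g_i$ or to $w_i$. From $w_i$ it goes on to $g_i$ or to $d_i$.

If it goes to $g_i$, then it continues to $m$, possibly through $u$, because $v_i$
is spent and $a$ is taken. The return is short. If it goes to $d_i$, then it
continues to $q_i$ (as $w_i$ is spent), to $f_i$ (as $h_i$ is spent) and to $\ell_i$
(as $v_i$ is spent). The return is long.

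Suppose that both returns are short. Then $m$ is $R$-full, so both twins go from
$a$ to $u$. But $u$ also lies on the return to $h_1$, and hence on three paths, a
contradiction.
\end{proof}

Two sets of vertices will act as dead ends. By the table of the selector:

\begin{fact}
\label{fact:dead}
Every arc leaving the set $\{m,u\}$ ends in $g_0$ or $g_1$. For each $i$, every arc
entering the set $\{w_i,d_i\}$ starts in $g_i$ or $q_i$.
\end{fact}

The next lemma is the heart of the reduction. By Lemma~\ref{lem:returns}, at least
three returning strands go through $\{q_0,q_1\}$, so they fill one of these vertices.
This pushes an outgoing strand onto a detour, where it shuts both twins out of one
side of the selector. On the other side, the twins in turn determine which
returning strands filled the vertex.

\begin{lemma}
\label{lem:selector}
If the left boundary is aligned, then lanes $0$ and $1$ are aligned at $e_0$ and $e_1$,
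and the twins are in some state $i$ at level $0$.
\end{lemma}
\begin{proof}
There are eight traces: the twins forwards from $a$ and backwards from $b$, and each
$R_\tau$ forwards from $h_\tau$ and backwards from $h_{1-\tau}$. We extend them in six steps.

\paragraph{Step 1: one track is filled.}
Assign each twin to the vertex of $\{q_0,q_1\}$ from which it enters $b$. If the
return to $h_\tau$ is long, assign $R_{1-\tau}$ to $q_\tau$. By Lemma~\ref{lem:returns}, at
least three paths are assigned. So two of them are assigned to the same vertex
$q_j$. Let $i=1-j$. These two paths are among $P,Q,R_i$.

Hence $q_j$ is taken for $R_j$, which must go from $h_j$ to $v_j$. Since $v_j$ also
lies on the return of $R_i$, it is $R$-full.

We claim that both paths assigned to $q_j$ contain the subpath $\ell_j\,f_j\,q_j$. For
$R_i$, this is part of being a long return. The backward trace of a twin assigned to
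$q_j$ moves from $q_j$ to $f_j$ (as $h_j$ is taken) and then to $\ell_j$ (as $v_j$ is
taken). So the claim holds, and $f_j$ and $\ell_j$ are taken for $R_j$ too.

\paragraph{Step 2: the twins avoid $g_j$.}
The forward trace of $R_j$ moves from $v_j$ to $g_j$, as $h_j$ is spent and $f_j$ is
taken. It moves on to $w_j$, as $v_j$ is spent; to $d_j$, as $v_j$ is spent and $\ell_j$
is taken; and to $e_j$, as $w_j$ is spent. Thus $R_j$ contains
\[
h_j\ v_j\ g_j\ w_j\ d_j\ e_j .
\]
If the return of $R_i$ to $h_j$ is short, then $g_j$ is $R$-full. If it is long, then
both out-neighbours $v_j,w_j$ of $g_j$ are $R$-full. In either case, no twin contains
$g_j$.

\paragraph{Step 3: the returning strands are identified.}
From $a$, each twin enters $\{m,u\}$. By Fact~\ref{fact:dead} and Step 2, it leaves this
set towards $g_i$. So $g_i$ is $PQ$-full, and the return of $R_j$ to $h_i$ is not short.
Therefore $R_j$ contains
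\[
\ell_i\ f_i\ q_i\ d_i\ w_i\ v_i\ h_i ,
\]
and each of these vertices has room for only one more path. In particular, the
twins leave $g_i$ by different arcs. The statement is symmetric in the twins, so we
may assume that $P$ goes to $v_i$ and $Q$ goes to $w_i$.

Now $v_i$, $w_i$ and $b$ are taken for $R_i$. Hence its forward trace is
\[
h_i\ q_i\ d_i\ e_i ,
\]
and $q_i$ and $d_i$ are $R$-full. It follows that both twins enter $b$ from $q_j$. They
are thus the two paths of Step 1, and $q_j,f_j,\ell_j$ are $PQ$-full. Consequently the
return of $R_i$ to $h_j$ is short, and $g_j$ is $R$-full.

\paragraph{Step 4: the twins reach $r^0_i$.}
The twin $P$ goes from $v_i$ to $f_i$, as $h_i$ is taken and $g_i$ is spent. It goes on
to $p_i$, as $q_i$ is taken. For $Q$, the vertices $v_i$ and $f_i$ are taken (by $P$ and
$R_j$), and so is $d_i$. Hence $Q$ goes from $w_i$ to $\ell_i$ and then to $p_i$. So $p_i$ is
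$PQ$-full.

By Fact~\ref{fact:dead}, no twin goes from $p_i$ to $m$, because $g_i$ is spent and
$g_j$ is taken. Hence both go to $r^0_i$, which is $PQ$-full.

\paragraph{Step 5: the backward traces reach $e_i$, $e_j$ and $r^0_j$.}
The backward trace of $R_j$ moves from $\ell_i$ to $e_i$, as $w_i$ is spent and $r^0_i$
is taken. The backward trace of $R_i$ moves from $m$ to $p_j$, as $a$ and $p_i$ are
taken, and then to $e_j$, as $f_j$ and $\ell_j$ are taken. Together with Steps 2 and 3,
this shows that $e_i$ and $e_j$ are $R$-full.

Consider the backward trace of a twin at $\ell_j$. The vertex $e_j$ is taken. By
Fact~\ref{fact:dead}, the trace cannot move to $w_j$, because $g_j$ is taken and $q_j$
is spent. So it moves to $r^0_j$, which is therefore $PQ$-full.

\paragraph{Step 6: all traces leave the selector.}
None of the traces has reached a terminal. It suffices to check that none of them
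continues along an arc of the selector.
\begin{itemize}
\item {\em The twins, forwards from $r^0_i$.} The only candidate is $\ell_i$. It is spent
for $Q$, and taken for $P$ (by $Q$ and $R_j$).
\item {\em The twins, backwards from $r^0_j$.} The only candidate is $p_j$. Of its
in-neighbours, $f_j$ and $\ell_j$ are spent and $e_j$ is taken.
\item {\em $R_i$, forwards from $e_i$.} Both $\ell_i$ and $p_i$ are taken.
\item {\em $R_j$, backwards from $e_i$.} The only candidate, $d_i$, is spent.
\item {\em $R_j$, forwards from $e_j$.} The vertex $\ell_j$ is taken. From $p_j$, the trace
would have to go on to $m$, as $r^0_j$ is taken. Fact~\ref{fact:dead} excludes this,
because $g_i$ is taken and $g_j$ is spent.
\item {\em $R_i$, backwards from $e_j$.} The only candidate is $d_j$.
Fact~\ref{fact:dead} excludes it, because $g_j$ is spent and $q_j$ is taken.
\end{itemize}
So all eight traces continue along right arcs, which is the statement.
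\end{proof}

\subsection{Passing the Gates}
\label{sec:gates}

A port is connected to distant parts of $G_\Phi$, so a strand might use it to leave
the switch. Gate $\tau$ prevents this by putting both strands of lane $\tau$ on $z_\tau$
whenever the twins use $x_\tau$ and $y_\tau$.

\begin{lemma}
\label{lem:gate}
Let $\tau\in\{0,1\}$. Suppose that the twins are in state $i$ at level $\tau$ and that
lane $\tau$ is aligned at $e_\tau$. Then the twins are in state $i$ at level $\tau+1$.
Moreover:
\begin{enumerate}
\item if $i\neq\tau$, then $\delta_\tau$ is $PQ$-full and lane $\tau$ is aligned at $h'_\tau$;
\item if $i=\tau$, then $z_\tau$ is $R$-full; if, in addition, $x_\tau$ and $y_\tau$ are
$PQ$-full, then lane $\tau$ is aligned at $h'_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=1-\tau$. We drop the subscript $\tau$ from
$e,h',\alpha,\beta,\gamma,\delta,x,y,z$. We write $r_0,r_1$ for the vertices of level $\tau$
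and $r'_0,r'_1$ for those of level $\tau+1$. The arcs of the gate are then
\[
\begin{array}{ll}
\{r_\tau,h'\}\to\alpha\to\{r'_\tau,e\},\qquad &
\{r'_\tau,e,h'\}\to\gamma\to\{r_\tau,z\},\\[2pt]
\{r'_\kappa,e\}\to\beta\to\{r_\kappa,h'\}, &
\{r_\kappa,z\}\to\delta\to\{r'_\kappa,e,h'\}.
\end{array}
\]
By hypothesis, $r_0$ and $r_1$ are $PQ$-full and $e$ is $R$-full. We trace the twins
forwards from $r_i$ and backwards from $r_{1-i}$. From $e$, we trace $R_\tau$ forwards
and $R_\kappa$ backwards.

\paragraph{Case 1: $i=\kappa$.}
The twins leave $r_\kappa$ towards $\delta$ and enter $r_\tau$ from $\gamma$. So $\gamma$ and
$\delta$ are $PQ$-full. As $\gamma$ and $r_\kappa$ are taken, $R_\tau$ contains $e\,\beta\,h'$. As
$\delta$ and $r_\tau$ are taken, $R_\kappa$ contains $h'\,\alpha\,e$. Hence $h'$ is $R$-full.

Since $e$ and $h'$ are taken, the twins go from $\delta$ to $r'_\kappa$ and enter $\gamma$
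from $r'_\tau$. They cannot go from $r'_\kappa$ to $\beta$, whose out-neighbours are
$r_\kappa$ (spent) and $h'$ (taken). Their backward traces cannot move from $r'_\tau$ to
$\alpha$, whose in-neighbours are $r_\tau$ (spent) and $h'$ (taken). So the twins are in
state $\kappa$ at level $\tau+1$.

The path $R_\tau$ cannot go from $h'$ to $\gamma$, which is taken, nor to $\alpha$, whose
out-neighbours are $r'_\tau$ (taken) and $e$ (spent). The backward trace of $R_\kappa$
cannot move from $h'$ to $\delta$, which is taken, nor to $\beta$, whose in-neighbours are
$r'_\kappa$ (taken) and $e$ (spent). So lane $\tau$ is aligned at $h'$.

\paragraph{Case 2: $i=\tau$.}
Since $e$ is taken, the twins contain $r_\tau\,\alpha\,r'_\tau$ and
$r'_\kappa\,\beta\,r_\kappa$. All six vertices are thus $PQ$-full. As $\beta$ and $r_\tau$ are
taken, $R_\tau$ contains $e\,\gamma\,z$. As $\alpha$ and $r_\kappa$ are taken, $R_\kappa$
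contains $z\,\delta\,e$. Hence $z$ is $R$-full.

The twins cannot go from $r'_\tau$ to $\gamma$, whose out-neighbours are $r_\tau$ (spent)
and $z$ (taken). Their backward traces cannot move from $r'_\kappa$ to $\delta$, whose
in-neighbours are $r_\kappa$ (spent) and $z$ (taken). So the twins are in state $\tau$
at level $\tau+1$.

Now assume that $x$ and $y$ are $PQ$-full. Then $R_\tau$ goes from $z$ to $\delta$, and
on to $h'$, as $r'_\kappa$ is taken and $e$ is spent. It leaves $h'$ by a right arc, as
$\alpha$ is taken and $\gamma$ is spent. The backward trace of $R_\kappa$ moves from $z$ to
$\gamma$, and on to $h'$, as $r'_\tau$ is taken and $e$ is spent. It continues along a right
arc, as $\beta$ is taken and $\delta$ is spent. So lane $\tau$ is aligned at $h'$.
\end{proof}

We can now describe the behaviour of a whole switch.

\begin{proposition}
\label{prop:switch}
If the left boundary of a switch is aligned, then so is its right boundary.
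Moreover, there is an $i\in\{0,1\}$, called the {\em state} of the switch, such that:
\begin{enumerate}
\item $R_1$ does not contain $x_i$;
\item if $R_1$ contains $x_{1-i}$, then it crosses port $1-i$ and leaves $y_{1-i}$ by
the only outgoing arc that does not belong to the switch.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $i$ be given by Lemma~\ref{lem:selector}, and let $j=1-i$. Apply
Lemma~\ref{lem:gate} to gate $0$ and then to gate $1$. We obtain that the twins are in
state $i$ at level $2$, that $z_i$ is $R$-full, that $\delta_j$ is $PQ$-full, and that lane
$j$ is aligned at $h'_j$.

The only right arc leaving $r^2_i$ ends in $x_i$, whose out-neighbours are $z_i$ and
$a'$. The only right arc entering $r^2_j$ starts in $y_i$, whose in-neighbours are $z_i$
and $b'$. Since $z_i$ is taken, both twins contain $r^2_i\,x_i\,a'$ and
$b'\,y_i\,r^2_j$. So $x_i,y_i,a',b'$ are $PQ$-full, which gives (1). By the last part of
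Lemma~\ref{lem:gate}, lane $i$ is aligned at $h'_i$. Hence the right boundary is aligned.

For (2), the out-neighbours of $x_j$ are $a'$ and $z_j$, and those of $z_j$ are $\delta_j$
and $y_j$. The only arc of the switch that leaves $y_j$ ends in $r^2_i$. The claim
follows because $a'$, $\delta_j$ and $r^2_i$ are $PQ$-full.
\end{proof}

\subsection{From Linkages to Assignments}
\label{sec:main}

\begin{theorem}
\label{thm:main}
\hil{4} is NP-complete, even for requests of the form $(a,b)$, $(a,b)$,
$(h_0,h_1)$, $(h_1,h_0)$.
\end{theorem}
\begin{proof}
We reduce from 3-SAT. The digraph $G_\Phi$ has $O(n+\mu)$ vertices and arcs, and it
can be built in polynomial time. By Proposition~\ref{prop:complete}, it suffices to
show that $\Phi$ is satisfiable whenever $G_\Phi$ has a half-integral linkage
$P,Q,R_0,R_1$.

The left boundary of the first switch is aligned. Indeed, its vertices are the
terminals, and all arcs incident with its vertices $h_0$ and $h_1$ belong to its
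selector. By induction, Proposition~\ref{prop:switch} applies to every switch, and the
right boundary of the last switch is aligned. In particular, $R_1$ uses the arc
$h'_1\to o_0$, which is the only right arc leaving the last $h'_1$.

Follow $R_1$ from $o_0$. By Proposition~\ref{prop:switch}, whenever it reaches the
entrance of port $\tau$ of a switch, that switch is in state $1-\tau$. Moreover, $R_1$ then
crosses the port and leaves the exit by the arc added in step 3 or 4 of
Section~\ref{sec:graph}. Hence $R_1$ visits $o_0,o_1,\ldots,o_{n+\mu}$ in this order. For
every variable, it follows the route of exactly one of the two literals. We make
this literal false and its negation true.

Consider a clause $C_\rho$. Between $o_{n+\rho-1}$ and $o_{n+\rho}$, the path $R_1$ crosses
port $1$ of the switch of some occurrence of a literal $\lambda$ in $C_\rho$. This switch
is in state $0$, so $R_1$ does not contain its vertex $x_0$. But that vertex lies on
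the route of $\lambda$. So $R_1$ does not follow this route, and $\lambda$ is true. Thus
every clause is satisfied.
\end{proof}

\section{Consequences of the Reduction}
\label{sec:cons}

\subsection{On the Number of Requests}

Bentert et al.\ \cite{Ben26} proved that \hil{3} can be solved in polynomial time on
all digraphs. Together with this result, Theorem~\ref{thm:main} determines the
complexity for every number of requests.

\begin{corollary}
For every fixed $k$, the problem \hil{$k$} is solvable in polynomial time if $k\leq3$,
and is NP-complete if $k\geq4$.
\end{corollary}
\begin{proof}
For $k\leq2$ the congestion bound is vacuous, and it suffices to test reachability.
The case $k=3$ is the result just quoted. For $k\geq4$, add $k-4$ isolated arcs to an
instance of \hil{4}, with one request from the tail to the head of each.
\end{proof}

\subsection{On Sparse Digraphs and Arc Congestion}

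In the {\em arc version} of \hil{$k$}, we require that every arc, rather than every
vertex, lies on at most two of the paths. By the degree of a vertex we mean the sum
of its indegree and its outdegree.

\begin{corollary}
\label{cor:sparse}
\hil{4} and its arc version are NP-complete on digraphs of maximum degree three with
eight distinct terminals. Unless the Exponential Time Hypothesis fails, neither can
be solved in time $2^{o(N)}$ on such digraphs with $N$ vertices.
\end{corollary}
\begin{proof}
In $G_\Phi$, replace each request $(s,t)$ by $(\hat s,\hat t)$, where $\hat s$ and $\hat t$
are new vertices with arcs $\hat s\to s$ and $t\to\hat t$. This does not change the
answer, and every old vertex now has both an entering and a leaving arc.

Next, replace every old vertex $v$ by a path $L_v$. This path has one vertex for each
arc entering $v$, followed by one vertex for each arc leaving $v$, and each of these
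arcs is attached to its own vertex. All degrees are now at most three. Call
{\em central} the arc of $L_v$ that joins the two groups. Every path between terminals
that meets $L_v$ uses its central arc.

A half-integral linkage before the replacement expands to one after it, and the
latter also solves the arc version. Conversely, a solution of the arc version uses
every central arc at most twice. So at most two of its paths meet each $L_v$, and
contracting the paths $L_v$ gives a half-integral linkage. Hence both versions have a
solution if and only if $\Phi$ is satisfiable.

The new digraph has $O(n+\mu)$ vertices. By the sparsification lemma \cite{IPZ01}, the
Exponential Time Hypothesis excludes an algorithm for 3-SAT with running time
$2^{o(n+\mu)}$. The last claim follows.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that four requests already make half-integral routing in digraphs
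NP-complete. This settles the case left open in \cite{Ben26}, and shows that the
algorithm given there for three requests cannot be extended to four, unless
P $=$ NP. Hardness thus begins at $k=2c$ both for $c=1$ and for $c=2$.

We make no claim for $c\geq3$. Our selector relies on the fact that one outgoing and
one returning strand are enough to fill a vertex. If $R_0$ and $R_1$ are replaced by
bundles of paths, a bundle can split between long and short returns, and Step 1 of
Lemma~\ref{lem:selector} no longer yields a full track. Deciding whether $2c$ requests
are hard for larger $c$ appears to need a further idea.

\end{document}
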